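\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\vac}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}
\begin{center}
{\Large Automorphism groups and derivations of strongly finitely generated vertex operator algebras}
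\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Every complex linear algebraic group is the automorphism group of a simple, strongly finitely generated vertex operator algebra of CFT type with zero weight one space. In contrast, all derivations of a rational, strongly finitely generated vertex operator algebra of CFT type are inner. The proof shows that Zhu's modular invariance theorem holds for these algebras, with no assumption of $C_2$-cofiniteness.
\end{abstract}

\section{Introduction}

We ask which groups occur as the full automorphism group of a vertex operator algebra (VOA), and what changes when the algebra is rational. The ground field is $\C$.

\begin{de}
A VOA $V$ has {\it CFT type} if $V_0=\C\vac$ and $V_n=0$ for $n<0$. Such a $V$ is {\it strongly finitely generated} if there is a finite set $\cS$ of homogeneous vectors of positive weight such that $V$ is spanned by the {\it monomials}
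$$a^1_{-m_1}\cdots a^s_{-m_s}\vac,\qquad a^i\in\cS,\quad m_i\ge1,\quad s\ge0.$$
\end{de}

This condition is equivalent to $C_1$-cofiniteness [KL], and it follows from $C_2$-cofiniteness [GN]. Automorphisms are required to fix the Virasoro element $\omega$, and derivations to annihilate it. If $V$ has CFT type, the operators $u_0$ with $u\in V_1$ are derivations, called {\it inner}. Their exponentials generate a subgroup $\Aut_1(V)$ of $\Aut(V)$. We call $V$ {\it rational} if its admissible modules are completely reducible.

Dong and Griess [DG] proved that for finitely generated $V$, the group $\Aut(V)$ is a linear algebraic group. Its Lie algebra is $\Der(V)$. Their theorem covers all rational VOAs [DZ], and it has been extended to group schemes over more general rings [CK], [GMP]. These results do not say which algebraic groups arise.

Our first main result, Theorem \ref{realize}, is that all of them do. {\it Every linear algebraic group is the automorphism group of a simple, self-dual, strongly finitely generated VOA of CFT type with $V_1=0$.} The theorem of [DG] thus becomes an exact characterization. We know of no earlier result of this kind for VOAs. Its counterparts for finite dimensional simple algebras and for smooth projective varieties are due to Gordeev and Popov [GP] and to Florence [F]. We use the latter.

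For rational $V$ of CFT type, it was conjectured in [DG] that the identity component $\Aut(V)^0$ equals $\Aut_1(V)$, or equivalently that all derivations are inner. Han [H2] recently proved this under the further hypothesis that $V$ is $C_2$-cofinite. His earlier preprint [H1] states the result without that hypothesis, but the last step of its proof interchanges a limit with an infinite sum of zero modes, and we do not regard that step as justified. Whether rationality implies $C_2$-cofiniteness is a long-standing open problem; see [SY] for algebras generated in low weights.

Our second main result, Theorem \ref{inner}, is that {\it the conjecture holds for every strongly finitely generated rational VOA of CFT type.} We follow the two-step plan of [H2]: first obtain a linear functional from genus one traces, then convert it into a vector of weight one. In [H2] the first step rests on a finiteness theorem for one-point functions which needs $C_2$-cofiniteness. We replace it by growth estimates and the Phragm\'en--Lindel\"of principle. These give Zhu's modular invariance theorem [Z] for all strongly finitely generated rational VOAs of CFT type (Theorem \ref{modular}).

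We do not settle the conjecture in full. A rational VOA which is not strongly finitely generated, if there is one, lies outside our method. We also do not prove that the algebras in Theorem \ref{inner} are $C_2$-cofinite, although this is expected.

Section 2 contains the realization theorem and is independent of Sections 3 and 4. Section 3 treats trace functions, and Section 4 applies them to derivations. Section 5 gives two examples.

\section{Automorphism groups}

We encode a group in a trilinear form, and the form in a nilpotent current algebra. For a trilinear form $T$ on $W_1\times W_2\times W_3$, let $\Gamma$ be its stabilizer in $\prod GL(W_i)$. Let $K\subset\Gamma$ be the torus of scalar triples $(s_1,s_2,s_3)$ with $s_1s_2s_3=1$.

\begin{lem}\label{tensor}
For every linear algebraic group $G$ there is a form $T$ such that $\Gamma/K\cong G$, the dimensions of the $W_i$ are finite, distinct and at least $2$, and the functionals $T(p,p',\cdot)$ span $W_3^*$.
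\end{lem}

\begin{proof}
By [F], $G\cong\Aut(X)$, where $X$ is the blow-up of a projective space along a smooth subvariety. We may assume $\dim X>0$, since for trivial $G$ a general curve of genus three serves equally well in what follows. The group $G^0$ fixes every line bundle class. So the product of the finitely many translates of a very ample class is very ample and $G$-invariant. Embed $X$ by its complete linear system. Then $G$ is the group of projective transformations preserving $X$.

Let $R=\bigoplus R_j$ be the homogeneous coordinate ring. Choose $m\ge2$ so that $X$ is the zero set of forms of degree $m$. Put
$$W_1=R_1,\quad W_2=R_m,\quad W_3=R_{m+1}^*,\qquad T(s,u,\xi)=\xi(su).$$
The dimensions increase strictly, because $X$ is irreducible of positive dimension. The spanning condition says that $R_1R_m=R_{m+1}$.

Suppose that nonzero $\alpha\in R_1^*$ and $\beta\in R_m^*$ satisfy $\alpha(s)\beta(u)=\xi(su)$ for some $\xi$ and all $s,u$. Choose $s_0$ with $\alpha(s_0)=1$. Exchanging the linear factors one at a time gives
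$$\beta(s_1\cdots s_m)=\alpha(s_1)\cdots\alpha(s_m)\beta(s_0^m).$$
So $\beta$ is a multiple of evaluation at $\alpha$, and $[\alpha]\in X$ by the choice of $m$. Conversely, every point of $X$ gives such a pair.

An element $(g_1,g_2,g_3)$ of $\Gamma$ permutes these pairs, so $g_1$ preserves $X$. This defines a homomorphism $\Gamma\to G$. It is onto, since a linear map preserving $X$ induces an automorphism of $R$. If $g_1$ is scalar, every evaluation functional is an eigenvector of $g_2^*$. As $X$ is irreducible, they all lie in one eigenspace, and they span $R_m^*$. Hence $g_2$ is scalar, and then so is $g_3$. The kernel is therefore $K$.
\end{proof}

Fix such a $T$. Regard it as an alternating form on $W=W_1\oplus W_2\oplus W_3$ which vanishes when two arguments lie in the same summand. The letters $p$ and $x$ will denote elements of $W$ and $W^*$. Make $\g=W\oplus W^*$ a Lie algebra by declaring $W^*$ central and setting $[p,p']=T(p,p',\cdot)$. The symmetric form with $(p,x)=x(p)$ and $W,W^*$ isotropic is invariant.

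Let $F$ be the universal affine vertex algebra of $\g$ at level one. The Casimir element kills $\g$, so $F$ is a VOA of CFT type with central charge $\dim\g$ and $\omega=\sum p_\alpha(-1)x^\alpha(-1)\vac$, a sum over dual bases. The group $\Gamma$ acts on $F$. Set
$$V=F^K.$$

The {\it charge} of a product of modes is the number of $p$'s minus the number of $x$'s. Let $F^{\le j}$ be spanned by the products of charge at most $j$ applied to $\vac$. The Lie bracket lowers charge by $3$. Hence this is a vertex algebra filtration, finite on each weight space, and $\gr F$ is the Heisenberg VOA $H$ of the quadratic space $\g$. Also $\gr V=H^K$.

A product of modes is $K$-invariant exactly when its charges in the three summands $W_i\oplus W_i^*$ agree. Therefore $V_1=0$ and
$$V_2=\bigoplus_i\End(W_i),$$
where $p(-1)x(-1)\vac$ corresponds to $p\otimes x$. The space $V_3$ has three layers:
$$P=V_3/V_3^{\le0}\cong W_1\otimes W_2\otimes W_3,\qquad V_3^{\le0}/Q,\qquad Q=V_3^{\le-3}\cong W_1^*\otimes W_2^*\otimes W_3^*.$$
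The middle layer is spanned by the vectors $p(-2)x(-1)\vac$ and $p(-1)x(-2)\vac$ with $p\in W_i$, $x\in W_i^*$.

For $a=p(-1)x(-1)\vac\in V_2$, the following formulas hold in $H$:
\begin{align}
a_0\,p'(-k)x'(-l)\vac&=k\,x(p')\,p(-k-1)x'(-l)\vac+l\,x'(p)\,p'(-k)x(-l-1)\vac,\label{a0}\\
a_1\,p'(-k)x'(-l)\vac&=k\,x(p')\,p(-k)x'(-l)\vac+l\,x'(p)\,p'(-k)x(-l)\vac.\label{a1}
\end{align}
In particular $a_1b=ab+ba$ on $V_2$. Similarly, for $a\in\End(W_i)$, the operator $a_1$ acts on the $i$th factor of $P$ by $a$, and on the $i$th factor of $Q$ by the transpose of $a$.

The form $T$ appears in one further product. For $a=p\otimes x\in\End(W_1)$ and $b=p'\otimes x'\in\End(W_2)$, only the term $x(-1)p(0)$ of $a_0$ acts nontrivially on $b$. Thus, in $V$,
\begin{equation}\label{cubic}
a_0b=x(-1)\,x'(-1)\,[p,p'](-1)\vac.
\end{equation}
These vectors span $Q$, by Lemma \ref{tensor}.

\begin{lem}\label{structure}
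$V$ is simple, self-dual and strongly finitely generated. With respect to its invariant form, $Q$ is the orthogonal complement of $V_3^{\le0}$ in $V_3$.
\end{lem}

\begin{proof}
Since $L(1)F_1=0$, there is a unique invariant form on $F$ with $(\vac,\vac)=1$ [L1]. It pairs $F^{\le i}$ and $F^{\le j}$ trivially when $i+j<0$, and it induces the nondegenerate invariant form of $H$. So it is nondegenerate on $F$, and on the invariants $V$ of the torus $K$. A proper ideal of $V$ misses $V_0$, hence is orthogonal to $V$, hence is zero. The assertion about $Q$ follows from $\dim Q=\dim P$.

By a theorem of Linshaw [Lin], the invariants of a reductive group in a Heisenberg VOA are strongly finitely generated. Lifts of strong generators of $H^K$, chosen homogeneous in weight and charge, strongly generate $V$.
\end{proof}

\begin{lem}\label{generate}
The subalgebra generated by $V_2$ contains $V_3^{\le0}$, and $V_2+V_3$ generates $V$.
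\end{lem}

\begin{proof}
Write $H=H_1\otimes H_2\otimes H_3$, and let $H_i^n$ be the part of $H_i$ of charge $n$. Let $B_{k,l}\cong\End(W_i)$ be the span of the vectors $p(-k)x(-l)\vac$ in $H_i$. We show by induction that $B_{1,1}$ generates every $B_{k,l}$.

Taking $x(p')=1$ and $x'(p)=0$ in (\ref{a0}), we get the traceless part of $B_{k+1,l}$ from $B_{k,l}$. The traceless part of $B_{k,l+1}$ is obtained symmetrically. Taking $x'(p')=0$ and $x(p')=x'(p)=1$ in (\ref{a1}), we get an element of trace $k+l$ from a traceless element of $B_{k,l}$. This completes the induction. Together with (\ref{cubic}), it proves the first assertion.

The spaces $B_{k,l}$ generate $H_i^0$, by induction on the number of factors in a product of modes. Each $H_i^n$ is an irreducible $H_i^0$-module [DLM1], and $H^K=\bigoplus_n H_1^n\otimes H_2^n\otimes H_3^n$. Each summand contains a power of a vector from $P$ or $Q$. So $H^K$ is generated in weights $2$ and $3$, and therefore so is $V$.
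\end{proof}

\begin{thm}\label{realize}
The action of $\Gamma$ induces an isomorphism $\Gamma/K\cong\Aut(V)$. Consequently every linear algebraic group is isomorphic, as an algebraic group, to the automorphism group of a simple, self-dual, strongly finitely generated VOA of CFT type with zero weight one space.
\end{thm}

\begin{proof}
An element of $\Gamma$ which is trivial on $V_2$ is a triple of scalars, so it lies in $K$. It remains to show that every $\sigma\in\Aut(V)$ comes from $\Gamma$.

The spaces $\End(W_i)$ are the simple ideals of the Jordan algebra $V_2$. Their dimensions are distinct, so $\sigma$ preserves each of them. By (\ref{cubic}) it preserves $Q$. The map $a\mapsto a_1|_Q$ is an injective antihomomorphism of associative algebras on each $\End(W_i)$, and $(\sigma a)_1=\sigma a_1\sigma^{-1}$. Hence $\sigma$ preserves the associative product of $\End(W_i)$, and is conjugation by some $g_i\in GL(W_i)$.

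The operators $a_1$ act irreducibly on $Q$. By Schur's lemma, $\sigma|_Q$ is a scalar multiple of the natural action of $g=(g_1,g_2,g_3)$. Rescale $g_3$ to make the scalar $1$. Applying $\sigma$ to (\ref{cubic}) now gives $g[p,p']=[gp,gp']$, that is, $g\in\Gamma$.

Replacing $\sigma$ by $g^{-1}\sigma$, we may assume that $\sigma$ is trivial on $V_2$, and hence on $V_3^{\le0}$. As $\sigma$ preserves the invariant form, Lemma \ref{structure} gives $(\sigma-1)V_3\subset Q$. So $\sigma-1$ induces a map $P\to Q$ which commutes with all $a_1$, $a\in V_2$. Both spaces are irreducible, so this map is zero or an isomorphism. But $a\mapsto a_1$ is a faithful representation of the noncommutative algebra $\End(W_1)$ on $P$, and an antirepresentation on $Q$. The map is therefore zero, and $\sigma=1$ by Lemma \ref{generate}.

A bijective homomorphism of complex algebraic groups is an isomorphism, so the last assertion follows from Lemma \ref{tensor}.
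\end{proof}

\section{Trace functions}

From now on $V$ is any VOA of CFT type with a finite set $\cS$ of strong generators, of weights at most $\Delta$. Write $V_{\le w}=\bigoplus_{n\le w}V_n$. The {\it mass} of a linear combination is the sum of the absolute values of its coefficients. Let $\|v\|$ be the least mass of an expression for $v$ in terms of monomials.

We write $\theta(w)=\exp((w+2)^B)$. The constants $A,B,C$ may be enlarged from line to line, but they never depend on a weight, a degree or $\tau$. In this sense $\theta(w)^w$ and $\theta(Cw+C)$ are again at most $\theta(w)$.

Let $M=\bigoplus_{k\ge0}M(k)$ be an ordinary module generated by its lowest weight space $M(0)$, of weight $h$. For homogeneous $a$ put $a(n)=a_{\wt a+n-1}$, and extend linearly. This operator lowers degree by $n$, and $o(a)=a(0)$.

A {\it word} is a product $a^1(n_1)\cdots a^s(n_s)$ with $a^i\in\cS$, applied to a given $M(k)$. Its {\it cost} is $\sum\wt a^i$. Its {\it height} is the largest degree through which it passes, including the first and the last. Words which pass through a negative degree are zero and are discarded. The cost of a monomial is at most its weight. We will use the following fact.

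\medskip\noindent
(W) {\it Let $v$ be a monomial of weight $w$ and cost $p$, and let $0\le k,k-n\le\ell$. On $M(k)$, the operator $v(n)$ is a linear combination of words of cost $p$ and height at most $\ell+p$, with mass at most $(\ell+w+2)^{2w}$.}
\medskip

This follows by induction on the length of $v$ from
$$(a_{-m}b)_r=\sum_{j\ge0}\binom{m+j-1}{j}\big(a_{-m-j}b_{r+j}-(-1)^mb_{r-m-j}a_j\big).$$
Indeed, $a_{-m-j}$ raises the degree, and $a_j$ raises it by less than $\wt a$. Only $j\le\ell+w$ can contribute, so the mass of this step is at most $2(\ell+w+1)^m$. The integers $m$ occurring in $v$ add up to at most $w$.

Let $d$ be a derivation of $V$. Let $D$ be a degree-preserving operator on $M$ with $[D,Y(a,z)]=Y(da,z)$. The case $D=1$, $d=0$ is allowed. The next lemma makes the spanning theorem of [KL] quantitative; compare the estimates for affine algebras in [HLZ].

\begin{lem}\label{norm}
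We have $\dim M(k)\le Ae^{A\sqrt k}$. For each $\ell$ there is a norm $|\cdot|_\ell$ on $\bigoplus_{k\le\ell}M(k)$ for which $D$, and all modes of elements of $\cS$ between degrees at most $\ell$, have norm at most $(\ell+2)^A$. For $M=V$ we may arrange that $\|v\|\le|v|_\ell\le\theta(\ell)\|v\|$.
\end{lem}

\begin{proof}
Order the modes $a(n)$ by $n$, breaking ties by a fixed order on $\cS$. We apply words to the vectors of a fixed basis of $M(0)$. Call such a word {\it reduced} if its factors are in nondecreasing order and all $n_i<0$. For $M=V$, require also that it be a monomial. The {\it size} of a word is its height plus $2\Delta$ times its cost.

We claim that the following holds for $R=(L+2)^A$ with $A$ large. A word of size at most $L$ and cost $p$ is a combination $\sum c_\alpha u_\alpha$ of reduced words, with
\begin{equation}\label{reduce}
\sum|c_\alpha|R^{\,{\rm cost}(u_\alpha)}\le2R^p.
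\end{equation}

Use induction on $p$. Sort the word by transposing adjacent factors which are out of order. This does not increase the height. Each transposition produces an error term containing
$$[a(m),b(n)]=\sum_{j\ge0}\binom{m+\wt a-1}{j}(a_jb)(m+n),\qquad |m|,|n|\le L.$$
Each $a_jb$ is a fixed combination of monomials of cost less than $\wt a+\wt b$. By (W), the error is a combination of words of cost at most $p-1$, whose height has grown by at most $2\Delta$. So these words still have size at most $L$. The mass of the error is at most $(L+2)^{A_0}$ for a constant $A_0$.

In the sorted word, factors with $n>0$ kill $M(0)$, and factors with $n=0$ act on it by fixed matrices. For large $A$, what is left contributes at most $R^p$ to (\ref{reduce}). If $M=V$ and a factor $a_j$ with $j\ge0$ remains, move it to the right, where it kills $\vac$. This does not increase the height either, since all remaining factors raise the degree. There are at most $2L^2$ transpositions in all. By induction the errors contribute at most $4L^2(L+2)^{A_0}R^{p-1}\le R^p$. This proves the claim.

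Thus reduced words span $M$, and counting colored partitions gives the bound on $\dim M(k)$. Given $\ell$, take $L=\ell+2\Delta^2(\ell+1)$. Define $|u|_\ell$ as the least value of the left side of (\ref{reduce}) over all expressions for $u$ by reduced words.

A reduced word of degree at most $\ell$ has cost at most $\Delta\ell$. So (\ref{reduce}) bounds the modes of the generators by $2R^\Delta$. To apply $D$ to a reduced word, we replace one factor $a(n)$ at a time by $(da)(n)$, or act on $M(0)$. By (W) this gives words of no greater cost and of size at most $L$, with mass polynomial in $\ell$. Hence (\ref{reduce}) bounds $D$ as well. The last assertion follows by applying (\ref{reduce}) to monomials.
\end{proof}

Recall Zhu's operators $Y[a,z]=Y(e^{zL(0)}a,e^z-1)=\sum a[n]z^{-n-1}$. There is an operator $\rho=\exp(\sum_{n>0}c_nL(n))$ such that $\rho\,Y(a,z)b=Y[\rho a,z]\rho b$ and $\rho\omega=\omega-\frac c{24}\vac$; see [Z], [Hu]. It commutes with all derivations. With $q=e^{2\pi i\tau}$, put
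$$Z_M(v,\tau)=\tr_Mo(\rho v)q^{L(0)-c/24},\qquad Z^d_M(v,\tau)=\tr_MD\,o(\rho v)q^{L(0)-c/24}.$$

\begin{lem}\label{bounds}
\begin{enumerate}
\item If $a$, $b$ and $a_nb$ are homogeneous of weights at most $w$, then $\|a_nb\|\le\theta(w)\|a\|\|b\|$.
\item $Z_M$ and $Z_M^d$ converge on the upper half plane. For $v\in V_{\le w}$ they are bounded by $\theta(w)\|v\|\,|q^{h-c/24}|\,e^{C/\im\tau}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part 1 follows from (W) and Lemma \ref{norm} with $\ell=2w$.

For homogeneous $a$, the coefficient of $a_j$ in $a[n]$ is the coefficient of $x^j$ in $(\log(1+x))^n(1+x)^{\wt a-1}$. For $\wt a\le\Delta$ it is at most $C^{|n|+|j|+1}$, by Cauchy's estimate. Applying part 1 to each factor of a monomial, we get $\|\rho v\|\le\theta(w)\|v\|$.

Next, (W) and Lemma \ref{norm} with $\ell=k+w$ give
$$|\tr_{M(k)}D\,o(v)|\le Ae^{A\sqrt k}(k+w+2)^{A(w+1)}\|v\|\le\theta(w)e^{C\sqrt k}\|v\|.$$
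The second inequality uses $(k+1)^n\le(2n)!\,e^{\sqrt{k+1}}$. Summing over $k$ gives part 2.
\end{proof}

Let $\Lambda_\tau=2\pi i(\Z+\Z\tau)$. By an {\it elliptic function} we mean a $\Lambda_\tau$-periodic meromorphic function with poles only in $\Lambda_\tau$, identified with its Laurent series at $0$. Such a function has residue zero. Normalize the Eisenstein series $E_{2k}$ to have constant term $-B_{2k}/(2k)!$, and let
$$\zeta_\tau(z)=\frac1z-\sum_{k\ge1}E_{2k}(\tau)z^{2k-1}.$$
This is Weierstrass's zeta function, corrected to have period $2\pi i$. It satisfies
\begin{equation}\label{zeta}
\zeta_\tau(z+2\pi i\tau)=\zeta_\tau(z)-1,\qquad \zeta_{-1/\tau}(z/\tau)=\tau\zeta_\tau(z)+\frac z{2\pi i}.
\end{equation}

\begin{lem}\label{elliptic}
For $a,b\in V$, the series $Z_M(Y(a,z)b)$ and
$$Z^d_M(Y(a,z)b)-\zeta_\tau(z)Z_M(Y(da,z)b)$$
are elliptic functions.
\end{lem}

\begin{proof}
The argument is Zhu's. Put $\cY(a,z)=\sum_n(\rho a)(n)e^{-nz}$ and
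$$\Phi^D_a(z)=\tr_MD\,\cY(a,z)\cY(b,0)q^{L(0)-c/24}.$$
By (W) and Lemma \ref{norm}, the coefficient of $e^{-nz}$ in the trace on $M(k)$, with the power of $q$ removed, is at most $e^{A\sqrt k}$ times a polynomial in $k+|n|$. It vanishes unless $k+n\ge0$. So the series converges for $0<\re z<2\pi\im\tau$. Similarly, the series with the two fields reversed converges for $-2\pi\im\tau<\re z<0$.

By locality, the two series agree after multiplication by a power of $e^z-1$. They therefore define one meromorphic function on $|\re z|<2\pi\im\tau$, with poles only in $2\pi i\Z$. Associativity, applied to each coefficient of $q$, shows that its Laurent series at $0$ is $Z^d_M(Y(a,z)b)$.

In the reversed series, move $\cY(a,z)$ past $q^{L(0)}$, around the trace and past $D$. This gives
$$\Phi^D_a(z+2\pi i\tau)=\Phi^D_a(z)-\Phi^1_{da}(z).$$
The case $D=1$ is the first assertion. The second then follows from (\ref{zeta}).
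\end{proof}

For the rest of the paper's proofs we assume that $V$ is rational. Then $V$ is simple. It has finitely many irreducible admissible modules $M^1=V,M^2,\dots,M^r$, all ordinary, and Zhu's algebra is $A(V)=V/O(V)\cong\bigoplus\End M^j(0)$; see [Z], [DLM2]. Write $Z_j=Z_{M^j}$, and choose $v_1,\dots,v_r\in V$ with $\tr_{M^j(0)}o(\rho v_i)=\delta_{ij}$.

For a Laurent series $f$, put $a_fb=\Res_zf(z)Y(a,z)b$. Let $t=1/(e^z-1)$ and $\n=t(t+1)\C[t]$. The functions
$$f_m(z)=\sum_{k\in\Z}(z-2\pi ik)^{-m},\qquad m\ge2,$$
form a basis of $\n$, and $f_m-z^{-m}$ is regular at $0$. Put $f_0=1$. A {\it relation} is a vector $a_{f_m}b$ with $a,b$ monomials and $m\in\{0,2,3,\dots\}$. Its {\it level} is $\wt a+\wt b+m$.

Substituting $x=e^z-1$ in Zhu's definitions shows that the relations with $m\ge2$ span $\rho^{-1}O(V)$. The relations with $m=0$ give the commutators of $A(V)$. Hence $V$ is spanned by the $v_i$ and the relations. We need to control the level and mass in this statement.

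\begin{lem}\label{relations}
There is a constant $N$ such that every monomial of weight $w$ is a linear combination of the $v_i$ and of relations of level at most $w+N$, with mass at most $\theta(w)$.
\end{lem}

\begin{proof}
Choose $N_0$ with $V=V_{\le N_0}+\rho^{-1}O(V)$. Choose $N\ge1$ so that each monomial of weight at most $N_0+\Delta$ is a combination of monomials of weight at most $N_0$ and relations with $m\ge2$ of level at most $N$.

We show by induction that a monomial $v=a_{-m}u$ of weight $w$ is a combination of monomials of weight at most $N_0$ and relations of level at most $w+N$, using only $f_2,f_3,\dots$.

If $m\ge2$, then $v$ differs from the relation $a_{f_m}u$, of level $w+1$, by a combination of the $a_ju$ with $j\ge0$. These have lower weight. If $m=1$, then $v$ differs from $a_gu$, where $g=t+1$, by such a combination. In this case expand $u$ by induction. The operator $a_g$ sends monomials of weight at most $N_0$ into $V_{\le N_0+\Delta}$. On a relation it acts by
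$$a_g(b_fu')=b_f(a_gu')+\sum_{j\ge0}(a_jb)_{fg^{(j)}/j!}\,u'.$$
Here $fg^{(j)}\in\n$, and the order of its pole at $0$ exceeds that of $f$ by $j+1$. So the right side is a combination of relations whose level exceeds that of $b_fu'$ by at most $\wt a$. This completes the induction.

The coordinates of an element of $\n$ in the basis $f_2,f_3,\dots$ are its polar coefficients. All Laurent coefficients used above are at most $C^{w+1}$, by Cauchy's estimate on $|z|=1$. By Lemma \ref{bounds}, each step of the induction therefore multiplies the mass by at most $\theta(w)$. There are at most $w$ steps.

Finally, express the finitely many monomials of weight at most $N_0$ by the $v_i$ and relations, and enlarge $N$.
\end{proof}

Define elliptic functions by $f_0^\tau=1$ and $f_m^\tau(z)=\sum_{k\in\Z}f_m(z+2\pi ik\tau)$ for $m\ge2$. We have $f_m(-z)=(-1)^mf_m(z)$, and for $\re z>0$,
$$f_m(z)=\sum_{n\ge1}\frac{n^{m-1}}{(m-1)!}e^{-nz},\qquad \frac{n^{m-1}}{(m-1)!}\le e^n.$$
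Hence $|f_m^\tau-f_m|\le C|q|$ for $|z|\le1$ and $\im\tau\ge1$, uniformly in $m$. So replacing $f_m$ by $f_m^\tau$ in a relation of level at most $w$ changes it by a vector in $V_{\le w}$ of norm at most $|q|\theta(w)$.

For a linear functional $\varphi$ on $V$, let $\|\varphi\|_w$ be its largest absolute value on a monomial of weight at most $w$. Let $\eta_w$ be the maximum of $|\varphi(a_{f_m^\tau}b)|$ over the relations of level at most $w$. If $\varphi$ kills all $v_i$, Lemma \ref{relations} gives
\begin{equation}\label{contract}
\|\varphi\|_w\le\theta(w)\big(\eta_{w+N}+|q|\,\|\varphi\|_{w+N}\big).
\end{equation}
Each use of this inequality gains a factor $|q|$ at the price of $N$ in weight. The next lemma turns the resulting decay into vanishing.

\begin{lem}\label{PL}
Let $g$ be holomorphic on $\re s\ge0$ and of exponential type in every sector $|\arg s|\le\beta<\pi/2$. If $|g(s)|\le\exp(-s^{1+\delta})$ for some $\delta>0$ and all large real $s$, then $g=0$.
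\end{lem}

\begin{proof}
Take $1<\alpha<\min(2,1+\delta)$. Choose $C$ with $|g(s)e^{-Cs}|\le C$ on the sector $|\arg s|\le\pi/2\alpha$. For $\lambda>0$, the function $g(s)\exp(\lambda s^\alpha-Cs)$ is bounded on the real axis, and is bounded by $C$ on the two edges. Its order is at most $\alpha$, and each half of the sector has opening less than $\pi/\alpha$. By Phragm\'en--Lindel\"of it is bounded on each half, and hence bounded by $C$ on the whole sector. Let $\lambda\to\infty$ with $s$ real.
\end{proof}

Consider functions $F(v,\tau)$ which are linear in $v$ and holomorphic in $\tau$. For homogeneous $v$, put $\widehat F(v,\tau)=\tau^{-\wt v}F(v,-1/\tau)$.

Apart from a power of $q$ in each row, the matrix $(Z_j(v_i,\tau))$ is $I+O(q)$. Fix $y_0\ge1$ so that it is invertible for $\im\tau\ge y_0$. Call $F$ {\it moderate} if for each $\kappa$ there is a $C$ such that
$$|F(v,\tau)|\le\theta(w)\|v\|e^{C|\tau|}\qquad(v\in V_{\le w},\ \im\tau\ge y_0,\ |\re\tau|\le\kappa\im\tau).$$
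It is important that $C$ does not depend on $w$. By Lemma \ref{bounds}, the functions $Z_j$, $Z_j^d$, $\widehat{Z_j}$ and $\widehat{Z_j^d}$ are moderate.

For moderate $F$ there are unique holomorphic functions $s_j(\tau)$ on $\im\tau\ge y_0$ such that
$$F^\flat=F-\sum_js_j(\tau)Z_j$$
kills every $v_i$. The function $F^\flat$ is again moderate.

\begin{thm}\label{modular}
Let $V$ be a rational, strongly finitely generated VOA of CFT type. The trace functions $Z_1,\dots,Z_r$ converge on the upper half plane, and $\widehat{Z_j}=\sum_iS_{ji}Z_i$ for a constant invertible matrix $(S_{ji})$. Hence their span is invariant under $SL(2,\Z)$.
\end{thm}

\begin{proof}
Let $F=\widehat{Z_j}$. For homogeneous $a,b$ we have
\begin{equation}\label{scale}
\widehat{Z_j}(Y(a,z)b,\tau)=\tau^{-\wt a-\wt b}Z_j(Y(a,z/\tau)b,-1/\tau).
\end{equation}
This is elliptic, since $\tau\Lambda_{-1/\tau}=\Lambda_\tau$. Taking residues, we see that $F$ and $F^\flat$ kill all $a_{f_m^\tau}b$. So (\ref{contract}) applies to $F^\flat$ with $\eta=0$.

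Now fix $B$, put $\tau=iy$, and apply (\ref{contract}) $k$ times:
$$\|F^\flat\|_w\le e^{-2\pi ky}\,\theta(w)\theta(w+N)\cdots\theta(w+kN)\,e^{Cy}.$$
Take $\delta=1/(B+2)$ and $k=\lceil y^\delta\rceil$. The logarithm of the product of the $\theta$'s is at most $(k+1)(w+kN+2)^B=o(y)$. Hence, for each $v$,
$$|F^\flat(v,iy)|\le\exp(-y^{1+\delta})\qquad\text{for large }y.$$
Lemma \ref{PL}, applied to $F^\flat(v,iy_0+is)$, gives $F^\flat=0$. That is, $F=\sum s_i(\tau)Z_i$.

Each $Z_i$ satisfies Zhu's differential equation
$$Z\Big(L(-2)v-\sum_{l\ge2}E_{2l}L(2l-2)v\Big)=\Big(\frac1{2\pi i}\frac d{d\tau}+(\wt v)E_2\Big)Z(v).$$
This is an identity of formal series, valid for any VOA; see [Z] and [DLM3]. The right side is the Serre derivative, so $F$ satisfies the equation too. It follows that $\sum s_i'(\tau)Z_i(v,\tau)=0$ for all $v$. Taking $v=v_1,\dots,v_r$ shows that the $s_i$ are constant.

The identity extends to the upper half plane by analytic continuation. The matrix is invertible because the $\widehat{Z_j}$ are linearly independent. Finally, $\tau\mapsto\tau+1$ multiplies each $Z_j$ by a scalar.
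\end{proof}

\section{Derivations}

We keep the assumptions of Theorem \ref{modular} and fix a derivation $d$. Let $\chi(v)$ be the coefficient of $\vac$ in $v$.

The first lemma produces a first order deformation of $\chi$, twisted by $d$. It corresponds to [H2, Proposition 3.1]. The use of a modular transformation to obtain twisted objects goes back to [DLM3].

\begin{lem}\label{functional}
There is a linear functional $\psi$ on $V$ such that, for homogeneous $a$ and all $b$,
$$x^{\wt a}\Big(\psi(Y(a,x-1)b)-\log x\cdot\chi(Y(da,x-1)b)\Big)\in\C[(x-1)^{-1}].$$
Here $x$ and $\log x$ are expanded in powers of $x-1$.
\end{lem}

\begin{proof}
As in [H2], the operators $\left(\begin{smallmatrix}Y(a,z)&Y(da,z)\\0&Y(a,z)\end{smallmatrix}\right)$ make $M^j\oplus M^j$ an admissible extension of $M^j$ by itself. A splitting gives an operator $D$ on $M^j$ with $[D,Y(a,z)]=Y(da,z)$. It preserves degree because $d\omega=0$. So $Z_j^d$ is defined for every $j$.

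By Theorem \ref{modular} we can write $Z_1=\sum c_j\widehat{Z_j}$. Set
$$F=2\pi i\Big(\sum_jc_j\widehat{Z_j^d}-\tau Z_1^d\Big).$$
Formula (\ref{scale}) also holds for $Z_j^d$. By Lemma \ref{elliptic} and (\ref{zeta}), modulo elliptic functions,
$$\widehat{Z_j^d}(Y(a,z)b)\equiv\Big(\tau\zeta_\tau(z)+\frac z{2\pi i}\Big)\widehat{Z_j}(Y(da,z)b).$$
The terms containing $\zeta_\tau$ cancel in $F$, which leaves $F(Y(a,z)b)\equiv zZ_1(Y(da,z)b)$. The same is true of $F^\flat$. So the functional $\varphi_y=q^{c/24}F^\flat(\cdot,iy)$ satisfies
$$\varphi_y(a_{f_m^\tau}b)=q^{c/24}Z_1\big((da)_{zf_m^\tau}b\big)\longrightarrow\chi\rho\big((da)_{zf_m}b\big)\qquad(y\to\infty).$$

In particular each $\eta_w$ stays bounded as $y\to\infty$. Also $\|\varphi_y\|_w\le\theta(w)e^{Cy}$, with $C$ independent of $w$. Apply (\ref{contract}) a fixed number $k$ of times, where $2\pi k>C$. This shows that $\|\varphi_y\|_w$ stays bounded for each $w$. Along a suitable sequence $y\to\infty$, therefore, $\varphi_y$ converges pointwise to a functional $\varphi$ with
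$$\varphi(a_fb)=\chi\rho((da)_{zf}b)\qquad(f\in\n).$$

Thus the Laurent series $g(z)=\varphi(Y(a,z)b)-z\chi\rho(Y(da,z)b)$ satisfies $\Res_zfg=0$ for all $f\in\n$. Polynomials in $t$ have this property too, by the residue theorem in the variable $e^z$. Subtract from $g$ the polynomial in $t$ with the same polar part and constant term. The difference lies in $z\C[[z]]$ and is orthogonal to $f_2,f_3,\dots$, so it is zero. Hence $g\in\C[t]$. Now put $\psi=\varphi\rho^{-1}$ and $x=e^z$.
\end{proof}

The second step uses only rationality and CFT type. A different proof of this step is in [H2, Section 4]. Ours is a twisted form of Li's regular representation [L2].

\begin{lem}\label{current}
There is a vector $J\in V_1$ with $d=J_0$.
\end{lem}

\begin{proof}
Work over $\C[\ep]$, where $\ep^2=0$. Then $x^{-\ep d}=1-\ep(\log x)d$ acts by automorphisms. Put
$$Y^\ep(a,x)=Y(x^{-\ep d}a,x-1),$$
a series in $x-1$. Let $\cD$ be the space of $\C[\ep]$-linear maps $\alpha:V[\ep]\to\C[\ep]$ with the following property. For all $a$ and $b$, the series $\alpha(Y^\ep(a,x)b)$ is the expansion of a rational function with poles only at $0,1,\infty$, and the orders of the poles at $0$ and $\infty$ are bounded independently of $b$. Define $Y_\cD(a,x)\alpha=\sum(a_m\alpha)x^{-m-1}$ by letting $(Y_\cD(a,x)\alpha)(b)$ be the expansion of this function at $x=0$.

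Consider $\alpha(Y^\ep(a,x)Y^\ep(a',x')b)$, and multiply it by $(x-x')^n(xx')^n$ with $n$ large and independent of $b$. By locality the result does not depend on the order of the two fields. Its coefficients in either variable are Laurent polynomials of bounded degree in the other, so it is a Laurent polynomial in $x-1$ and $x'-1$. Thus both orders of the product are expansions of a single rational function $R(x,x')$. Its poles at $0$, at $\infty$ and along $x=x'$ have orders bounded independently of $b$.

It follows that the modes $a_m$ preserve $\cD$. It also follows that the two products of $Y_\cD(a,x)$ and $Y_\cD(a',x')$, applied to $\alpha$ and evaluated at $b$, are the expansions of $R$ in $|x'|<|x|<1$ and in $|x|<|x'|<1$. By associativity in $V$, the expansion of $R(x'+x_0,x')$ in $x_0$ is
$$\alpha\Big(Y^\ep\big(Y((1+x_0/x')^{-\ep d}a,x_0)a',x'\big)b\Big).$$
By the residue theorem, $Y_\cD$ therefore satisfies the Jacobi identity, with $a$ replaced by $(1+x_0/x')^{-\ep d}a$ in the iterate term. We draw three conclusions.
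\begin{enumerate}
\item[(a)] The subspace $\cD_0$ of maps with values in $\ep\C$ is a weak $V$-module.
\item[(b)] Give $a_m$ the degree $\wt a-m-1$. The commutator of two modes is a $\C[\ep]$-linear combination of modes whose degree is the sum of the two degrees.
\item[(c)] $[L(-1),a_0]=\ep(da)_{-1}$ on $\cD$.
\end{enumerate}
For (c), note that $[L(-1),Y_\cD(a,x)]=Y_\cD(L(-1)a,x)$ since $d\omega=0$. By the definition of $Y^\ep$, this equals $\partial_xY_\cD(a,x)+\ep x^{-1}Y_\cD(da,x)$. Now take the residue.

Let $\Psi=\chi+\ep\psi$. The series $\chi(Y(a,x-1)b)$ is a polynomial in $(x-1)^{-1}$. Together with Lemma \ref{functional}, this shows that $\Psi\in\cD$ and that modes of negative degree kill $\Psi$. It also shows that $a_m\Psi\in\cD_0$ and $a_m(\ep\Psi)=0$ for $m\ge0$.

Let $E(k)$ be the $\C[\ep]$-span of the products of modes of total degree $k$ applied to $\Psi$. By (b), $E(k)=0$ for $k<0$. So the external direct sum $E=\bigoplus_k(E(k)\cap\cD_0)$ is an admissible $V$-module. The nonzero vector $\ep\Psi$ is vacuum-like, so $a\mapsto a_{-1}(\ep\Psi)$ embeds $V$ in $E$ [L1]. By rationality this embedding has a left inverse $\pi:E\to V$ which is a module map.

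For homogeneous $a$, both $a_0\Psi$ and $L(-1)\Psi$ lie in $E$. Applying (c) to $\Psi$, and then applying $\pi$, we obtain
$$L(-1)\pi(a_0\Psi)-a_0\,\pi(L(-1)\Psi)=da.$$
Let $J$ be the weight one component of $\pi(L(-1)\Psi)$. Taking components of weight $\wt a$ gives $da\equiv-a_0J$ modulo $L(-1)V$. By skew symmetry, $-a_0J\equiv J_0a$.

So the derivation $d'=d-J_0$ maps $V$ into $L(-1)V$. In particular it kills $V_0$ and $V_1$. For $k\ge2$ we have $V_k=(V_k\cap\ker L(1))\oplus L(-1)V_{k-1}$ [DLMM]. Since $d'$ commutes with $L(\pm1)$, it preserves the first summand and hence kills it. It kills the second by induction on $k$. Therefore $d'=0$.
\end{proof}

\begin{thm}\label{inner}
Let $V$ be a rational, strongly finitely generated VOA of CFT type.
\begin{enumerate}
\item The map $u\mapsto u_0$ is an isomorphism from $V_1$ onto $\Der(V)$.
\item $\Aut(V)^0=\Aut_1(V)$. In particular $\Aut(V)/\Aut_1(V)$ is finite, and $\Aut(V)$ is finite if and only if $V_1=0$.
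\item If $L(1)V_1=0$, then $\Aut(V)$ is reductive.
\end{enumerate}
\end{thm}

\begin{proof}
Surjectivity in part 1 is Lemma \ref{current}. Injectivity is [H2, Lemma 5.1], which is stated and proved for every rational VOA of CFT type. Part 2 follows, since $\Aut(V)$ is an algebraic group with Lie algebra $\Der(V)$ [DG], and its identity component is generated by exponentials.

For part 3 we use the argument of Dong and Mason [DM1], which Theorem \ref{modular} makes available. Write $u_1v=\langle u,v\rangle\vac$ for $u,v\in V_1$. This form is nondegenerate [L1]. Suppose that $u_0$ lies in the Lie algebra of the unipotent radical of $\Aut(V)$. Then $\tr_{V_k}u_0v_0=0$ for all $k$ and all $v\in V_1$. Zhu's recursion [Z] reads
$$\tr_Vu_0v_0q^{L(0)-c/24}=Z_1(u_{-1}v)-\langle u,v\rangle E_2Z_1(\vac),$$
and the left side is zero. Replacing $\tau$ by $-1/\tau$, we obtain
$$2\pi i\tau\Big(\langle u,v\rangle E_2\widehat{Z_1}(\vac)-\widehat{Z_1}(u_{-1}v)\Big)=\langle u,v\rangle\widehat{Z_1}(\vac).$$
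By Theorem \ref{modular}, the bracket on the left and the right side are both finite sums of eigenfunctions of $\tau\mapsto\tau+1$. A nonzero sum of this kind, multiplied by $\tau$, is not of this kind. So both sides vanish. As $\widehat{Z_1}(\vac)\ne0$, we get $\langle u,v\rangle=0$ for all $v$, and hence $u=0$.
\end{proof}

\begin{rem}
Strong finite generation was used for the estimates of Section 3 and nowhere else. Rational VOAs are finitely generated [DZ], but the reduction in Lemma \ref{norm} needs strong generators. The full conjecture of [DG] would follow if every rational VOA of CFT type were shown to be $C_1$-cofinite.
\end{rem}

\section{Examples}

The first example shows that rationality cannot be dropped from Theorem \ref{inner}. The second shows that the hypothesis $L(1)V_1=0$ cannot be dropped from its last part.

\begin{ex}
Let $X$ be the blow-up of $\mathbb P^2$ at a point, embedded in $\mathbb P^4$ as a cubic scroll. Its automorphism group $\C^2\rtimes GL(2,\C)$ preserves the embedding, and $X$ is cut out by quadrics. In Lemma \ref{tensor} we may therefore take $m=2$, and the $W_i$ have dimensions $5$, $12$ and $22$.

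Theorem \ref{realize} gives a simple, self-dual, strongly finitely generated VOA of central charge $78$ with $V_1=0$ and $\Aut(V)\cong\C^2\rtimes GL(2,\C)$. This group is connected and not reductive, and no nonzero derivation of $V$ is inner.
\end{ex}

\begin{ex}
Let $L=\Z\alpha$ with $(\alpha,\alpha)=6$. Give the lattice algebra $V=V_L$ the shifted Virasoro element $\omega+\frac13\alpha(-2)\vac$. The result is rational and $C_2$-cofinite [DM2]. It has CFT type, since $e^{n\alpha}$ has weight $3n^2-2n$.

The space $V_1$ is spanned by $\alpha(-1)\vac$ and $e^\alpha$, and is the nonabelian Lie algebra of dimension two. By Theorem \ref{inner} it is the Lie algebra of $\Aut(V)$, so this group is not reductive.
\end{ex}

\end{document}
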